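\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\len}{\mathrm{len}}

\begin{document}

\title{A Tight $\Theta(\frac{\log\log n}{\log\log\log n})$ Bound on the Potential-Optimal
Price of Anarchy for Undirected Broadcast Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study broadcast games with fair cost sharing. Each of $n$ players connects its source to a common
sink in an undirected network, every other vertex is a source, and the users of an edge pay equal shares of its cost.
The potential-optimal price of anarchy (stability) compares the worst (best) Nash equilibrium of minimum
potential with a minimum spanning tree. The best known bounds on these two ratios were
$\Omega(\sqrt{\log\log n})$ and $O(\log\log n)$. We show that in the worst case both are
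$\Theta(\log\log n/\log\log\log n)$, which closes the gap left by Kawase and Makino.
\end{abstract}

\section{Introduction}

In a Shapley network design game \cite{ADKTWR}, each of $n$ selfish players buys a path between its two
terminals, and the price of an edge is divided evenly among its buyers.
The game is a \emph{multicast} game if all players have the same sink. It is a \emph{broadcast} game if, in addition,
every other vertex is the source of some player.
Such a game may have many Nash equilibria, whose costs differ by a factor of $n$, so it matters which of them the players reach.
One standard answer is given by logit dynamics, in which a random player at a time plays a noisy best response.
As the noise vanishes, the stationary distribution of this process concentrates on the global minimizers of the
potential function of the game \cite{Blume}. These are the equilibria that such players select in the long run
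without a coordinator. The ratio of the cost of the worst potential minimizer to the optimal cost is called
the \emph{potential-optimal price of anarchy} \cite{KM}, or the inefficiency ratio of stable equilibria \cite{AS}.
Taking the best potential minimizer instead gives the \emph{potential-optimal price of stability} \cite{KM}.

Anshelevich et al.\ \cite{ADKTWR} showed that a potential minimizer costs at most $H(n)$ times the optimum,
where $H(n)$ is the $n$th harmonic number. Li \cite{Li} reduced the factor to $O(\log n/\log\log n)$ for undirected multicast games.
For undirected broadcast games, the ordinary price of stability, which measures the best of all equilibria, was bounded by
$O(\log\log n)$ by Fiat et al.\ \cite{Fiat}, by $O(\log\log\log n)$ by Lee and Ligett \cite{LL},
and finally by a constant by Bil\`o et al.\ \cite{BFM}. These three results do not apply to potential minimizers.
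Indeed, Kawase and Makino \cite{KM} proved that in the worst case both potential-optimal prices of broadcast games are
$\Omega(\sqrt{\log\log n})$, and they gave an upper bound of $O(\sqrt{\log n})$.
Potential minimizers have also been analyzed for three players \cite{DFKM} and on rings \cite{MM}.
Very recently, Mamageishvili \cite{Mam} proved that every potential minimizer of an undirected multicast game costs at most
$2\ln H(n)+13$ times the optimum. The answer for broadcast games was thus known to lie between
$\Omega(\sqrt{\log\log n})$ and $O(\log\log n)$.

\medskip
\noindent\textbf{Our results :} We improve both bounds and make them meet. For all sufficiently large $n$, the following hold.
\begin{itemize}
\item In every undirected broadcast game with $n$ players, every potential minimizer costs
$O(\frac{\log\log n}{\log\log\log n})$ times the optimum (Section~\ref{sec:upper}).
\item There is an undirected broadcast game with $n$ players in which every potential minimizer costs
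$\Omega(\frac{\log\log n}{\log\log\log n})$ times the optimum. Its network is outerplanar and has exactly one player
at each vertex other than the sink (Section~\ref{sec:lower}).
\end{itemize}

The upper bound starts from the idea of Li \cite{Li}. Players that are neighbors on an Euler tour of a cheap tree
try each other's paths, the resulting inequalities are added, and the bound so obtained is balanced against a second one.
We use this exchange for groups of players, in inequalities (\ref{eq:pair}) and (\ref{eq:tour}).
The first merges two groups with probabilities proportional to their sizes, as in \cite{MMP}.
The second is a local form of the block rerouting of Mamageishvili \cite{Mam}.
The new step is inequality (\ref{eq:band}). It shows that a wide range of edge loads can be expensive only if the vertices
with those loads noticeably increase the cost of a Steiner tree on the more heavily loaded vertices.
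In a broadcast game, all these increases add up to the optimal cost.

\section{Preliminaries}
\label{sec:prel}

Let $G(V,E)$ be a connected undirected network with edge costs $c_e\ge 0$ and a sink $t$. Parallel edges are allowed.
Player $i\in\{1,\ldots,n\}$ has a source $s_i$, and every vertex other than $t$ is the source of at least one player.
An \emph{outcome} consists of a simple $s_i$--$t$ path for each $i$. The \emph{load} $f_e$ is the number of these paths
that contain $e$, and each of their owners pays $c_e/f_e$ for $e$. The cost of the outcome is the total cost of the edges with
positive load. An optimal outcome $OPT$ is therefore a minimum spanning tree.

We write $|U|$ for the cost of a subgraph or an outcome $U$. Distances in $G$ are denoted by $d$, and distances in
a tree $U$ by $d_U$. For $A\subseteq V$, let $\st(A)$ be the minimum cost of a tree containing $A$.
The function $\st$ is monotone, and $\st(V)=|OPT|$.

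Let $H(k)=1+\frac12+\cdots+\frac1k$ and $H(0)=0$. The potential of an outcome is
\[
\Phi=\sum_{e\in E}c_eH(f_e).
\]
A unilateral deviation changes $\Phi$ and the deviator's payment by the same amount, so every outcome that minimizes $\Phi$
is a Nash equilibrium \cite{ADKTWR}. Throughout, $NASH$ is an arbitrary such outcome and $f_e$ denotes its loads.

The function $H$ is increasing, strictly concave on the integers and subadditive, and $H(k)/k$ is nonincreasing.
Since $\frac1{b+i}\le\frac1{2i}$ for $i\le b$, we have
\begin{equation}
\label{eq:half}
H(a+b)\le H(b)+\tfrac12H(a)\qquad\mbox{for } 1\le a\le b.
\end{equation}
Suppose a nonnegative integer random variable $Y$ has integer mean $a\ge1$ and takes no value strictly between $0$ and $2a$.
Then $H(Y)\le Y\cdot H(2a)/(2a)$, and (\ref{eq:half}) gives
\begin{equation}
\label{eq:gap}
\E H(Y)\le\tfrac12H(2a)\le\tfrac34H(a).
\end{equation}

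A \emph{rerouting} gives every player a walk, possibly random, from its source to $t$. We designate some parts of the walks as
\emph{connectors}. Let $C_e$ count the traversals of $e$ by connectors, and let $Y_e$ count all other traversals of $e$.
Shortening the walks to simple paths gives an outcome of potential at most $\sum_ec_e(H(Y_e)+H(C_e))$.
The minimality of $NASH$ implies
\begin{equation}
\label{eq:reroute}
\sum_e c_e\bigl(H(f_e)-\E H(Y_e)\bigr)\le\E\sum_e c_eH(C_e).
\end{equation}
Whenever we use (\ref{eq:reroute}), we will have $\E Y_e\le f_e$ for all $e$.
By Jensen's inequality every term on the left is then nonnegative, and we may drop any of these terms.

We may assume that all edge costs are positive. To see this, contract the edges of cost zero (a player whose source is merged with $t$ gets
the empty path). Every outcome of the contracted game lifts to an outcome with the same potential. Hence the images of the paths of $NASH$
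are simple, as otherwise shortening them would lower the potential. They form a potential minimizer of the same cost,
and $|OPT|$ is unchanged.

With positive costs, all players who visit a vertex $v$ in $NASH$ continue along the same path $P_v$ to $t$.
Otherwise, let one of two disagreeing players adopt the continuation of the other. The two ways of doing so have load vectors
at most $f+x$ and $f-x$ for some $x\neq0$, and by strict concavity one of them has smaller potential.
So $NASH$ is a spanning tree, which we root at $t$.
For $v\ne t$, let $p(v)$ be its parent and $e_v$ the tree edge from $v$ to $p(v)$. Write $c_v$ and $f_v$ for the cost and the load of $e_v$,
and put $f_t=\infty$. As $v$ is a source, $1\le f_v<f_{p(v)}$.
For $X\subseteq V\setminus\{t\}$ let $c(X)=\sum_{v\in X}c_v$, so that $|NASH|=c(V\setminus\{t\})$.

\section{An $O(\frac{\log\log n}{\log\log\log n})$ Upper Bound for the Broadcast Case}
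\label{sec:upper}

We derive two exchange inequalities, use them to bound the cost of one band of loads, and then choose the width of the bands.
All constants hidden by $O(\cdot)$ are absolute.

\paragraph{Exchange between two vertices.}
We first prove that for distinct vertices $u\ne t$ and $v$,
\begin{equation}
\label{eq:pair}
f_u\le f_v\quad\Longrightarrow\quad c_u\le 8\,d(u,v).
\end{equation}
By \emph{moving $u$ to $v$} we mean that all players who visit $u$ leave their paths there, take a shortest path to $v$ as a connector,
and then follow $P_v$. If $v$ is an ancestor of $u$, this move has $Y_{e_u}=0$ and $Y_e\le f_e$ for all $e$.
Then (\ref{eq:reroute}) gives $c_u\le d(u,v)$.

Otherwise the subtrees of $u$ and $v$ are disjoint, because proper descendants of $u$ have load smaller than $f_u$.
Let $a=f_u$ and $b=f_v$. Move $u$ to $v$ with probability $\frac b{a+b}$, and move $v$ to $u$ with probability $\frac a{a+b}$.
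Then $\E Y_e=f_e$ for every $e$, and $Y_{e_u}\in\{0,a+b\}$. From (\ref{eq:gap}), (\ref{eq:reroute}) and $aH(b)\le bH(a)$ we get
\[
\tfrac14c_uH(a)\le d(u,v)\,\frac{bH(a)+aH(b)}{a+b}\le 2\,d(u,v)H(a),
\]
which is (\ref{eq:pair}).

\paragraph{Exchange along an Euler tour.}
Fix real numbers $w\ge1$ and $K\ge2$. Let $U$ be any tree in $G$, and let $X$ be a nonempty set of vertices of $U$ such that $t\notin X$ and
$w\le H(f_v)\le Kw$ for all $v\in X$. We next prove
\begin{equation}
\label{eq:tour}
c(X)\le 19K|U|+\max_{v\in X}c_v.
\end{equation}

Let $k=\max_{v\in X}f_v$, and let $a$ be the number of players whose paths meet $X$. The \emph{entry} of such a player is the first vertex
of $X$ on its path. Take an Euler tour of the doubled tree $U$, and sort the $a$ players by the first position of their entries on the tour.
If $a\ge2k$, cut the sorted list into consecutive blocks of at least $2k$ and at most $4k$ players. If $a<2k$, use a single block.
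Each block picks a uniformly random member as its leader. Every member follows its own path to its entry, walks forward or backward along the tour
to the entry of the leader (this is its connector), and continues on the path of the leader.

Each step of the tour is used by the connectors of at most one block. By subadditivity and (\ref{eq:half}), the right side of (\ref{eq:reroute}) is at most
\[
2|U|H(4k)\le\tfrac92|U|H(k)\le\tfrac92Kw|U|.
\]
Suppose $q$ members of a block of size $b$ use $e$ after their entries in $NASH$. Then the new continuations of the block put load $b$ on $e$ with probability $q/b$,
and load $0$ otherwise. Thus $\E Y_e=f_e$. For $v\in X$, nobody uses $e_v$ before reaching its entry, so $Y_{e_v}$ is either $0$ or
at least $\min\{2k,a\}$. Hence (\ref{eq:gap}) applies to $Y_{e_v}$ for all $v\in X$ outside $X'=\{v\in X: f_v>a/2\}$.
We obtain $\frac w4c(X\setminus X')\le\frac92Kw|U|$, that is, $c(X\setminus X')\le18K|U|$.

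Suppose $X'\neq\emptyset$. Any two vertices of $X'$ are visited by a common player, so one is an ancestor of the other.
Let $r$ be the highest vertex of $X'$. In a second rerouting of $NASH$, every player who visits $X'$ leaves its path at its first vertex in $X'$,
takes the path of $U$ to $r$ as a connector, and then follows $P_r$. There are $f_r$ such players. We have $Y_e\le f_e$ for all $e$,
and $Y_{e_v}=0$ for $v\in X'\setminus\{r\}$. So $w\,c(X'\setminus\{r\})\le H(f_r)|U|\le Kw|U|$. Adding the two bounds and $c_r$ gives (\ref{eq:tour}).

\paragraph{The cost of a band.}
For $w\ge1$ and $K\ge2$, define
\[
A=\{t\}\cup\{v\ne t: H(f_v)\ge Kw\},\qquad B=\{v\ne t: w\le H(f_v)<Kw\},
\]
and $\Delta=\st(A\cup B)-\st(A)$. Our main inequality is
\begin{equation}
\label{eq:band}
c(B)=O\bigl(|OPT|+K^2\Delta\bigr).
\end{equation}
The point is that the coefficient of $|OPT|$ does not depend on $K$.

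Let $S$ be a cheapest tree containing $A\cup B$, and let $R$ be the smallest subtree of $S$ containing $A$. Then $|R|\le|S|\le|OPT|$.
For a vertex $x$ of $R$, let $S_x$ be the component containing $x$ after the edges of $R$ are deleted from $S$. Since $|R|\ge\st(A)$,
\begin{equation}
\label{eq:hair}
\sum_x|S_x|=|S|-|R|\le\Delta.
\end{equation}
For a vertex $v$ of $S_x$, put $\pi(v)=x$ and $h(v)=d_S(v,x)$. If $u\in B$, then $p(u)\in A\cup B$, so we can define
$x_u=\pi(u)$ and $y_u=\pi(p(u))$.

Let $Z$ consist of $A$ and the vertices of degree at least three in $R$. All leaves of $R$ are in $A$. Thus $Z$ cuts $R$ into paths,
called \emph{segments}, whose ends are in $Z$ and whose inner vertices are not.
We regard an edge $e$ as a continuous interval of length $c_e$, and write $\len(\cdot)$ for the total length of a subset of $R$.

Let $\delta=\frac1{32K}\le\frac1{64}$. We put each $u\in B$ in the first of the following classes whose condition it satisfies.
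\[
\begin{array}{ll}
B_1: & d_S(u,p(u))\le(1+3\delta)c_u;\\[2pt]
B_2: & h(u)>\delta c_u;\\[2pt]
B_3: & d_R(x_u,Z)\le2c_u;\\[2pt]
B_4: & d_R(x_u,y_u)>(1+\delta)c_u;\\[2pt]
B_5: & \mbox{all remaining vertices of }B.
\end{array}
\]
We charge $B_1$ and $B_3$ to $|OPT|$, and the other three classes to $\Delta$.

\paragraph{The class $B_1$.}
For all $u\in B_1$ at once, replace every traversal of $e_u$ by a connector, namely the path $Q_u$ from $u$ to $p(u)$ in $S$.
Suppose an edge $e$ of $S$ lies on $r_e$ of the paths $Q_u$. Adding their loads in nonincreasing order and using (\ref{eq:half}), we get
\[
H(C_e)=H\Bigl(\sum_{u:\,e\in Q_u}f_u\Bigr)\le\sum_{u:\,e\in Q_u}H(f_u)-\frac w2(r_e-1).
\]
This also holds when $r_e=0$. Now (\ref{eq:reroute}) gives
\[
\sum_{u\in B_1}c_uH(f_u)\le\sum_{u\in B_1}|Q_u|\Bigl(H(f_u)-\frac w2\Bigr)+\frac w2|S|.
\]
Subtracting $\sum_{u\in B_1}c_u(H(f_u)-\frac w2)$ from both sides and using $|Q_u|-c_u\le3\delta c_u$, we obtain
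$\frac w2c(B_1)\le3\delta Kw\,c(B_1)+\frac w2|S|$. As $3\delta K\le\frac14$,
\begin{equation}
\label{eq:b1}
c(B_1)\le2|OPT|.
\end{equation}

\paragraph{The class $B_2$.}
A vertex $u\in B_2$ that lies in $S_x$ has $c_u<|S_x|/\delta=32K|S_x|$. Apply (\ref{eq:tour}) to each tree $S_x$ that meets $B_2$,
with $X$ the set of vertices of $B_2$ in it. By (\ref{eq:hair}),
\begin{equation}
\label{eq:b2}
c(B_2)\le51K\Delta.
\end{equation}

\paragraph{The class $B_3$.}
Every $u\in B\setminus(B_1\cup B_2)$ has $h(u)\le\delta c_u$, and it has $d(u,A)\ge c_u/8$ by (\ref{eq:pair}).
If $R$ is a single vertex, these two inequalities are incompatible, so $B=B_1\cup B_2$ and (\ref{eq:band}) is proved.
Assume from now on that $R$ has an edge, and root $R$ at $t$.

For a segment $\sigma$, let $z_\sigma$ be its lower end and put $D_\sigma=|\sigma|+d_R(z_\sigma,A)$.
A standard argument on Steiner trees (cf.\ \cite{BD}) shows that $\sum_\sigma D_\sigma\le2|R|$.
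Namely, at least two segments descend from each $z\in Z\setminus A$. Call one of them first and another one second.
From $z$, go down its first segment and then keep taking second segments until $A$ is reached.
The paths obtained from different $z$ share no segment, so $\sum_{z\in Z}d_R(z,A)\le|R|$. The vertices $z_\sigma$ are distinct, and the claim follows.

Assign each $u\in B_3$ to a segment $\sigma$ containing $x_u$. Then $x_u$ is within distance $2c_u$ of an end of $\sigma$.
Moreover $c_u\le8\,d(u,A)\le8(\delta c_u+D_\sigma)$, so $c_u\le10D_\sigma$.
Fix $\sigma$ and $\rho>0$, and consider the vertices $u$ assigned to $\sigma$ with $\rho<c_u\le2\rho$.
Any two of them satisfy $d(u,v)>\rho/8$ by (\ref{eq:pair}), and hence
\[
d_R(x_u,x_v)\ge d(u,v)-h(u)-h(v)>\frac\rho8-4\delta\rho\ge\frac\rho{16}.
\]
All their points $x_u$ lie within $4\rho$ of one of the two ends of $\sigma$, so there are at most $130$ such vertices.
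Summing over $2\rho=10D_\sigma2^{-j}$ for $j\ge0$, and then over $\sigma$, gives
\begin{equation}
\label{eq:b3}
c(B_3)\le\sum_\sigma130\cdot20D_\sigma\le5200\,|OPT|.
\end{equation}

\paragraph{The classes $B_4$ and $B_5$.}
For $u\in B_4\cup B_5$, let $I_u$ be the set of points of $R$ within $d_R$-distance $2c_u$ of $x_u$.
Since $d_R(x_u,Z)>2c_u$, this is a closed interval of length $4c_u$ in the interior of a segment.
We will show that these intervals cover little of $R$, and then apply (\ref{eq:tour}) to the part they cover.

Consider $u\in B_5$. We have
\[
(1+3\delta)c_u<d_S(u,p(u))\le h(u)+d_R(x_u,y_u)+h(p(u))\le(1+2\delta)c_u+h(p(u)).
\]
So $\delta c_u<h(p(u))\le|S_{y_u}|$. Also $y_u\in I_u$. Thus $I_u$ lies in the unique segment containing $y_u$, within distance
$4|S_{y_u}|/\delta$ of $y_u$. By (\ref{eq:hair}),
\begin{equation}
\label{eq:len5}
\len\Bigl(\bigcup_{u\in B_5}I_u\Bigr)\le\frac{8\Delta}\delta.
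\end{equation}

The edges $e_u$ with $u\in B_4$ are shortcuts for $R$. By inserting many of them into $S$ at the same time, we will prove
\begin{equation}
\label{eq:len4}
\len\Bigl(\bigcup_{u\in B_4}I_u\Bigr)\le\frac{108\Delta}\delta.
\end{equation}
We select the shortcuts in three rounds.

First, repeatedly pick a longest remaining interval $I_u$ with $u\in B_4$, and discard all intervals that meet it.
The picked vertices form a set $M_1$ with pairwise disjoint intervals, and the left side of (\ref{eq:len4}) is at most
$3\sum_{u\in M_1}\len(I_u)=12\,c(M_1)$.
For $u\in M_1$, let $J_u\subseteq I_u$ be the open interval of length $(1+\delta)c_u$ that starts at $x_u$ and runs toward $y_u$.
It is contained in the path of $R$ from $x_u$ to $y_u$. It contains neither $y_u$ nor any $x_v$ with $v\in M_1$.

Second, form a graph on $M_1$ by drawing an arc from $u$ to $v$ if $y_u\in J_v$. This graph has no loops, and every outdegree is at most one.
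Each of its subgraphs therefore has a vertex of total degree at most two, so the graph is $3$-colorable.
Choose a color class $M_2$ with $c(M_2)\ge c(M_1)/3$.
Delete the intervals $J_u$, $u\in M_2$, from $R$. The remaining pieces are the nodes of a tree $\mathcal T$ whose edges are the deleted intervals.
All vertices of $A$, and all $x_u$ and $y_u$ with $u\in M_2$, lie in pieces. Denote the pieces containing $x_u$ and $y_u$ by $\bar x_u$ and $\bar y_u$.
The path of $\mathcal T$ from $\bar x_u$ to $\bar y_u$ starts with the edge $J_u$.
To \emph{swap} $u$ means to replace the edge $J_u$ of $\mathcal T$ by an edge joining $\bar x_u$ and $\bar y_u$.

Third, we split $M_2$ into three sets such that swapping all members of any one set leaves $\mathcal T$ connected.
Root $\mathcal T$ and order the children of every node from left to right.
\begin{itemize}
\item The first set consists of those $u$ for which $\bar x_u$ is the upper end of $J_u$. Here $\bar y_u$ is in the subtree below $J_u$.
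After these swaps, every node is still joined to some node in the original subtree of each of its children.
By induction from the leaves, the node set of every original subtree remains connected.
\item For every other $u$, the node $\bar x_u$ is the lower end of $J_u$, and $\bar y_u$ is outside the subtree of $\bar x_u$.
So $\bar y_u$ precedes $\bar x_u$ in the left-to-right preorder or in the right-to-left preorder.
Put $u$ in the second set if the former holds, and in the third set otherwise.
After swapping either set, every node except the root has a neighbor that precedes it in the corresponding preorder. Hence the graph is connected.
\end{itemize}
Among the three sets, choose $M_3$ with $c(M_3)\ge c(M_2)/3\ge c(M_1)/9$.

Now, for all $u\in M_3$, delete $J_u$ from $S$ and add the edge $e_u$. Every tree $S_x$ is kept, so $x_u$ and $y_u$ are joined through
$S_{x_u}$, $e_u$ and $S_{y_u}$. By the choice of $M_3$ all pieces, and hence all vertices of $A$, remain connected to each other.
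They stay connected when we discard what is left of partly deleted edges, because a simple path between two vertices uses only whole edges. Therefore
\[
\st(A)\le|S|-(1+\delta)c(M_3)+c(M_3).
\]
This says $c(M_3)\le\Delta/\delta$. So $12\,c(M_1)\le108\Delta/\delta$, which proves (\ref{eq:len4}).

Let $I=\bigcup_{u\in B_4\cup B_5}I_u$. By (\ref{eq:len5}) and (\ref{eq:len4}), $\len(I)\le116\Delta/\delta=O(K\Delta)$.
Each connected component $F$ of $I$ is an interval inside a segment. Let $U_F$ be the tree formed by the whole edges of $R$ in $F$
and the trees $S_x$ for all vertices $x\in F$. Every $u\in B_4\cup B_5$ with $I_u\subseteq F$ is a vertex of $U_F$ and has $c_u\le\len(F)$.
Apply (\ref{eq:tour}) to $U_F$ and these vertices, and sum over $F$. As $\sum_F|U_F|\le\len(I)+\Delta$ by (\ref{eq:hair}), we get
\begin{equation}
\label{eq:b45}
c(B_4\cup B_5)\le19K(\len(I)+\Delta)+\len(I)=O(K^2\Delta).
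\end{equation}
The sum of (\ref{eq:b1}), (\ref{eq:b2}), (\ref{eq:b3}) and (\ref{eq:b45}) is (\ref{eq:band}).

\paragraph{Summing over the bands.}
Let $A_j=\{t\}\cup\{v\ne t:H(f_v)\ge K^j\}$ and $q=\lfloor\log_KH(n)\rfloor+1$. Then $A_0=V$ and $A_q=\{t\}$.
We apply (\ref{eq:band}) with $w=K^j$ for $j=0,\ldots,q-1$. The corresponding sets $B=A_j\setminus A_{j+1}$ partition $V\setminus\{t\}$, and
the corresponding values $\Delta=\st(A_j)-\st(A_{j+1})$ add up to $\st(V)=|OPT|$. Thus, for every $K\ge2$,
\[
|NASH|=O\Bigl(\frac{\log H(n)}{\log K}+K^2\Bigr)\cdot|OPT|.
\]
With $K=\max\{2,(\log\log n)^{1/3}\}$ we conclude that $|NASH|=O(\frac{\log\log n}{\log\log\log n})\cdot|OPT|$.

\section{An $\Omega(\frac{\log\log n}{\log\log\log n})$ Lower Bound for the Broadcast Case}
\label{sec:lower}

We use a dyadic network, of the kind familiar from lower bounds for online Steiner trees \cite{IW}, whose populations decrease rapidly from
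one level to the next. The approach is in the spirit of the lower bound of Kawase and Makino \cite{KM}.
We compare potentials separately at each point of the unit interval. As a result, the logarithms of consecutive populations
need to differ only by a factor proportional to the number of levels.

Fix an integer $m\ge1$. The vertices are the multiples of $2^{-m}$ in $[0,1]$, and $t=0$.
The \emph{level} of a vertex $v\neq t$ is the least $i\ge0$ such that $v$ is a multiple of $2^{-i}$.
For $0\le j\le m$, any two consecutive multiples of $2^{-j}$ are joined by an edge of \emph{level} $j$ and cost $\lambda_j2^{-j}$,
where $\lambda_j=1+j/m$. This network is outerplanar. Its edges of level $m$ form a spanning path, so $|OPT|\le2$.
Let $\mu_i$ be $2^{-i}$ times the number of vertices of level $i$. Thus $\mu_0=1$ and $\mu_i=\frac12$ for $1\le i\le m$.

Let $b_i=(16m)^{m+2-i}$. Each vertex of level $i$ is the source of $n_i=2^{b_i}$ players. Put $w_i=H(n_i)$, so that $b_i/2\le w_i\le b_i$.
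Then $\sum_{k>i}\lambda_kw_k\le\frac{4b_i}{16m}\le\frac{w_i}{2m}$ and $\frac{w_i}{2m}\ge\frac{(16m)^2}{4m}=64m$. Hence
\begin{equation}
\label{eq:weights}
\frac{w_i}m\ge\sum_{k>i}\lambda_kw_k+64m\qquad\mbox{for }0\le i\le m.
\end{equation}
Define $\Phi_0=\sum_{i=0}^m\mu_i\lambda_iw_i$.

We first bound the minimum potential from above. Consider the tree in which each vertex $v$ of level $i$ is attached to $v-2^{-i}$
by an edge of level $i$. The parent of $v$ is the sink or has a smaller level, so all proper descendants of $v$ have larger levels.
The load on the edge of $v$ is at most $n_i+2^mn_{i+1}\le2n_i$, where $n_{m+1}=0$. As $H(2n_i)\le w_i+1$,
\begin{equation}
\label{eq:phiup}
\Phi(NASH)\le\sum_{i=0}^m\mu_i\lambda_i(w_i+1)\le\Phi_0+m+2.
\end{equation}

Next we bound $\Phi(NASH)$ from below. In what follows, $x$ ranges over the points of $[0,1]$ that are not vertices.
Let $e_j(x)$ be the edge of level $j$ whose ends lie on opposite sides of $x$. We say that this edge \emph{covers} $x$. Then
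\begin{equation}
\label{eq:integral}
\Phi(NASH)=\int_0^1\sum_{j=0}^m\lambda_jH(f_{e_j(x)})\,dx.
\end{equation}

For each vertex $v$ of level $i$, there is an interval $W_v$ of length $2^{-i}$ with endpoint $v$ such that every $x\in W_v$ is covered by an
edge of $P_v$ of level at least $i$. For $i=0$ we take $W_v=[0,1]$. For $i\ge1$, the open interval $(v-2^{-i},v+2^{-i})$ contains neither $t$ nor
an end of an edge of level less than $i$. The part of $P_v$ up to its first vertex outside this interval therefore uses only edges of level at least $i$.
It covers one of the two halves of the interval, and we take that half as $W_v$.

The intervals $W_v$ of the vertices of one level have disjoint interiors. Let $L(x)$ be the set of levels of those $v$ with $x\in W_v$.
Then $\{x:i\in L(x)\}$ has measure $\mu_i$. All $n_i$ players at a vertex $v$ of level $i$ use $P_v$. So for each $i\in L(x)$ there is
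a $j\ge i$ with $f_{e_j(x)}\ge n_i$, and we let $g_x(i)$ be the least such $j$.
Call $x$ \emph{bad} if $g_x$ is not injective, and let $\beta$ be the measure of the set of bad points.

Fix $x$ and a value $j$ taken by $g_x$, and let $i$ be the least element of $g_x^{-1}(j)$. The $j$th term of the integrand in (\ref{eq:integral}) is at least
$\lambda_jw_i\ge\lambda_iw_i$. If $g_x^{-1}(j)$ has a second element, then $j\ge i+1$, and by (\ref{eq:weights}) this term is at least
\[
\lambda_iw_i+\frac{w_i}m\ge\sum_{k\in g_x^{-1}(j)}\lambda_kw_k+64m.
\]
The integrand is thus at least $\sum_{i\in L(x)}\lambda_iw_i$ at every $x$, and it exceeds this sum by at least $64m$ at every bad $x$.
Integrating gives $\Phi(NASH)\ge\Phi_0+64m\beta$. Together with (\ref{eq:phiup}), this yields $\beta\le\frac{m+2}{64m}<\frac1{16}$.

If $x$ is not bad, the edges $e_{g_x(i)}(x)$ for $i\in L(x)$ are distinct edges of $NASH$ that cover $x$. Since every $\lambda_j\ge1$,
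\[
|NASH|\ge\sum_{i=0}^m\mu_i-(m+1)\beta\ge1+\frac m2-\frac{m+1}{16}\ge\frac m4.
\]

The game has $N_m\le2^mn_0$ players, so $\log\log N_m=O(m\log(m+1))$. Given a large $n$, take the largest $m$ with $N_m\le n$.
From $n<N_{m+1}$ we get $m=\Omega(\frac{\log\log n}{\log\log\log n})$.
At each vertex other than $t$, keep one player and move each of the others to its own new leaf, attached to that vertex by an edge of cost $1/n$.
Attach $n-N_m$ further leaves to $t$ in the same way, each with one new player.
The resulting network is outerplanar and has $n$ players, exactly one at each vertex other than $t$.
The new edges add the same amount, at most $1$, to the cost and to the potential of every outcome, so the potential minimizers correspond to those of the original game.
Every one of them therefore satisfies
\[
\frac{|NASH|}{|OPT|}\ge\frac m{12}=\Omega\Bigl(\frac{\log\log n}{\log\log\log n}\Bigr).
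\]
Together with Section~\ref{sec:upper}, this shows that the worst-case potential-optimal price of anarchy and the worst-case potential-optimal price of stability
of undirected broadcast games are both $\Theta(\frac{\log\log n}{\log\log\log n})$.

\begin{thebibliography}{99}

\bibitem{ADKTWR}
E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden.
The price of stability for network design with fair cost allocation.
\emph{SIAM Journal on Computing}, 38(4):1602--1623, 2008.

\bibitem{AS}
A.~Asadpour and A.~Saberi.
On the inefficiency ratio of stable equilibria in congestion games.
In \emph{WINE}, 2009.

\bibitem{BFM}
V.~Bil\`o, M.~Flammini, and L.~Moscardelli.
The price of stability for undirected broadcast network design with fair cost allocation is constant.
In \emph{FOCS}, 2013.

\bibitem{Blume}
L.~E. Blume.
The statistical mechanics of strategic interaction.
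\emph{Games and Economic Behavior}, 5:387--424, 1993.

\bibitem{BD}
A.~Borchers and D.-Z. Du.
The $k$-Steiner ratio in graphs.
\emph{SIAM Journal on Computing}, 26(3):857--869, 1997.

\bibitem{DFKM}
Y.~Disser, A.~E. Feldmann, M.~Klimm, and M.~Mihal\'ak.
Improving the $H_k$-bound on the price of stability in undirected Shapley network design games.
arXiv:1211.2090, 2012.

\bibitem{Fiat}
A.~Fiat, H.~Kaplan, M.~Levy, S.~Olonetsky, and R.~Shabo.
On the price of stability for designing undirected networks with fair cost allocations.
In \emph{ICALP}, 2006.

\bibitem{IW}
M.~Imase and B.~M. Waxman.
Dynamic Steiner tree problem.
\emph{SIAM Journal on Discrete Mathematics}, 4(3):369--384, 1991.

\bibitem{KM}
Y.~Kawase and K.~Makino.
Nash equilibria with minimum potential in undirected broadcast games.
\emph{Theoretical Computer Science}, 482:33--47, 2013. Also Technical Report METR 2011--38, University of Tokyo.

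\bibitem{LL}
E.~Lee and K.~Ligett.
Improved bounds on the price of stability in network cost sharing games.
In \emph{EC}, 2013.

\bibitem{Li}
J.~Li.
An $O(\log n/\log\log n)$ upper bound on the price of stability for undirected Shapley network design games.
arXiv:0812.2567, 2008.

\bibitem{Mam}
A.~Mamageishvili.
Random group rerouting in network-design games.
arXiv:2612.09624, 2026.

\bibitem{MM}
A.~Mamageishvili and M.~Mihal\'ak.
Multicast network design game on a ring.
arXiv:1507.04222, 2015.

\bibitem{MMP}
A.~Meyerson, K.~Munagala, and S.~Plotkin.
Cost-distance: two metric network design.
In \emph{FOCS}, 2000.

\end{thebibliography}

\end{document}
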